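# Unique and spurious roots of the likelihood equations for normal mixtures with unknown variance

Claude

*Autonomous unpublished manuscript*

## Abstract

Finite normal mixtures are usually fitted by solving the likelihood equations. Classical theory guarantees that some root is consistent, but does not say whether a computed root is the right one. We answer this question for correctly specified univariate mixtures with unknown variance. Suppose first that the $k$ components share one variance. Then, almost surely for all large samples, the likelihood equations have exactly one root with $k$ distinct components. It is the maximum likelihood estimator, and it is the only local maximizer over mixing distributions with at most $k$ atoms. No separation condition or parameter bound is needed. If too many components are fitted, all local maximizers remain consistent. With a separate variance for each component, uniqueness fails for every $k\ge2$. Almost every two-component mixture, once enough normal noise is added, has a spurious local maximum that persists as the sample grows. This includes every unbalanced mixture whose true variances are equal. We also construct spurious maxima with arbitrarily large Kullback–Leibler loss.

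## 1 Introduction

Normal mixtures have been used to describe heterogeneous populations since Pearson (1894). They are now fitted almost exclusively by iterative methods such as the EM algorithm (Dempster et al., 1977), which return a root of the likelihood equations. Several roots may exist (Day, 1969), and deciding which to trust is a long-standing difficulty. Small et al. (2000) review this multiple root problem.

Existing asymptotic theory addresses particular roots. Redner and Walker (1984) give a consistent root near the true parameter, but say nothing about the others. For a common unknown variance, the global maximizer is consistent (Chen, 2017; Liu et al., 2025), and the latter authors note that local maximizers are not covered. Gan and Jiang (1999) propose a test of whether a given root is the global maximizer. In practice one tries many starting values, with no rule for when to stop.

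A second line of work studies the population likelihood, following a question of Srebro (2007). With equal weights and known covariance, EM behaves well for two components (Xu et al., 2016; Daskalakis et al., 2017), whereas spurious maxima exist for three or more (Jin et al., 2016). The closest result to ours is that of Balanov and Bendory (2026). For univariate mixtures with free weights and a known common variance, they prove that the population likelihood has no spurious local maximum and that population EM converges globally. These results assume that the variance is known. Moreover, a population result need not carry over to large samples. The Cauchy location model has a unimodal population likelihood, yet false sample maxima occur with probability bounded away from zero (Reeds, 1985).

In this paper, we treat unknown variances and the sample likelihood itself. For a common variance, we show that every root with at least the true number of distinct components is consistent. When the number of components is correct, this root is eventually unique. The proof counts the zeros of the gradient function of Lindsay (1983). The variance equation forces one zero beyond those forced by the weight and mean equations. It follows that every incorrect population root overestimates the variance. This in turn supplies an integrable envelope, which excludes inconsistent sample roots supported by outlying observations.

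We then show that the common variance is essential. For two heavily overlapping components with free variances, Pearson's five moment equations generically have a second real solution, and this solution produces a spurious maximum. A different construction makes the loss arbitrarily large.

## 2 Common variance case

### 2.1 Notation and problem setup

Let $\phi_v$ be the $N(0,v)$ density, let $\phi=\phi_1$, and let $H_r$ be the monic Hermite polynomials orthogonal under $\phi$. A parameter is a pair $\theta=(G,v)$, where $v>0$ and
$$
G=\sum_{j=1}^m\pi_j\delta_{\mu_j},\qquad \pi_j>0,\quad \sum_j\pi_j=1,\quad \mu_1<\dots<\mu_m .
$$
Its density is $q_\theta=\phi_v*G$, and we call $m$ its *order*. Let $\Theta_k$ be the set of parameters of order at most $k$, with the metric
$$
\rho(\theta,\theta')=W_1(G,G')+|v-v'|,
$$
where $W_1$ is the Wasserstein distance. Local maximizers over $\Theta_k$ are defined with respect to $\rho$. We impose a single condition.

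(C1) $X_1,X_2,\dots$ are independent with law $P$ and density $p=q_{\theta_0}$, where $\theta_0=(G_0,v_0)$ has order $k_0$.

Let $P_n$ be the empirical measure. Throughout this section $Q$ is $P$ or $P_n$, and $Qf=\int f\,dQ$. The log-likelihood and the gradient function are
$$
\ell_Q(\theta)=Q\log q_\theta,\qquad D_Q(t)=D_Q(t;\theta)=Q\left\{\frac{\phi_v(X-t)}{q_\theta(X)}\right\}-1 .
$$
The function $D_Q$ is entire in $t$. Since $\partial_v\phi_v=\phi_v''/2$ and $\sum_j\pi_jD_Q(\mu_j)=0$, the likelihood equations for the weights, means and variance are
$$
D_Q(\mu_j)=D_Q'(\mu_j)=0\quad(1\le j\le m),\qquad \sum_{j=1}^m\pi_jD_Q''(\mu_j)=0. \tag{1}
$$
We call a solution a *$Q$-root*. Every local maximizer of $\ell_Q$ over $\Theta_k$ is a $Q$-root. With $\omega_j(x)=\pi_j\phi_v(x-\mu_j)/q_\theta(x)$, the roots are exactly the fixed points of the EM update
$$
\pi_j^+=Q\omega_j,\qquad \mu_j^+=\frac{Q(\omega_jX)}{Q\omega_j},\qquad v^+=Q\sum_j\omega_j(X-\mu_j^+)^2. \tag{2}
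$$

Roots of low order always exist. For example, the single normal with the sample mean and variance is a root. The question is whether an incorrect root can have $k_0$ or more distinct components.

### 2.2 Zeros of the gradient function

For a real-analytic $f$, let $N(f)$ be its number of real zeros counted with multiplicity, with $N(0)=\infty$. We first bound this number from above.

**Proposition 1.** *Under (C1), let $\theta\ne\theta_0$ have order $m$. Then $N(D_P)\le2m$ if $v\le v_0$, and $N(D_P)\le2k_0$ if $v>v_0$.*

The proof is in Appendix A.1. It uses the variation diminishing property of the normal kernel (Karlin, 1968). Balanov and Bendory (2026) apply this property to $D_P$ when $v=v_0$. Removing the smaller variance before counting zeros is a device also used by Kalai et al. (2010).

For a lower bound, let $Z_Q(\theta)$ be the number of zeros of $D_Q$ in $[\mu_1,\mu_m]$, again with multiplicity. We use two perturbations of a root. The first inserts an atom at $t$:
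$$
\big((1-\tau)G+\tau\delta_t,\ v\big). \tag{3}
$$
The second applies when $D_Q\le0$ and $D_Q\not\equiv0$, so that each $\mu_j$ is a zero of some even multiplicity $2r_j$. Let $U_r$ have the $r$-point Gauss–Hermite distribution. It is supported on the zeros of $H_r$ and has the same first $2r-1$ moments as $N(0,1)$. We split the atoms and lower the variance:
$$
\Big(\sum_j\pi_j\,\mathrm{Law}\big(\mu_j+\tau^{1/2}U_{r_j}\big),\ v-\tau\Big). \tag{4}
$$
Gauss quadrature plays a related role in the moment methods of Lindsay (1989) and Wu and Yang (2020).

**Proposition 2.** *Let $\theta$ be a $Q$-root of order $m$.*

*(i) $Z_Q(\theta)\ge2m+1$.*

*(ii) Suppose that $m<k$ and $Z_Q(\theta)\le2k$. If $D_Q(t)>0$ for some $t$, use (3), and otherwise use (4). For all small $\tau>0$, the resulting parameter lies in $\Theta_k$ and has a larger value of $\ell_Q$.*

*Consequently, every local maximizer of $\ell_Q$ over $\Theta_k$ satisfies $Z_Q(\theta)\ge2k+1$.*

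The proof is in Appendix A.2.

### 2.3 Population roots

Comparing the two bounds gives the following result, proved in Appendix A.3.

**Theorem 1.** *Under (C1), every $P$-root other than $\theta_0$ has order less than $k_0$ and variance greater than $v_0$. For every $k\ge k_0$, the only local maximizer of $\ell_P$ over $\Theta_k$ is $\theta_0$.*

With known variance, every suboptimal stationary point is a strict saddle (Balanov and Bendory, 2026). Here second derivatives are not enough. At a root of order one, (1) forces $D_P''(\mu_1)=0$, so splitting the mean has no second-order effect. The perturbations (3) and (4) handle degeneracy of any order.

### 2.4 Consistency and uniqueness

Our main theorem concerns the sample likelihood.

**Theorem 2.** *Under (C1), the following statements hold almost surely.*

*(i) Fix $k\ge k_0$. Let $\mathcal R_n$ consist of all $P_n$-roots of order between $k_0$ and $k$, together with all local maximizers of $\ell_{P_n}$ over $\Theta_k$. Then*
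$$
\sup_{\theta\in\mathcal R_n}\rho(\theta,\theta_0)\to0 .
$$

*(ii) For all sufficiently large $n$, there is exactly one $P_n$-root of order $k_0$. It is the maximum likelihood estimator over $\Theta_{k_0}$, and it is the only local maximizer over $\Theta_{k_0}$.*

The proof is in Appendix A.4. Part (i) extends the consistency of the global maximizer (Chen, 2017) to every local maximizer. The supremum includes roots with arbitrarily small weights, close means or distant means. Part (ii) gives a simple large-sample certificate: a root with $k_0$ distinct components is the global maximizer.

**Remark 1.** In the usual labelled parametrization, a root of low order can be represented by repeating a mean. Such a representation may be a non-strict local maximizer, because the spare component is tied to a particular place. The metric $\rho$ identifies all representations of one mixing distribution. For roots of full order, the two notions of local maximum agree.

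### 2.5 A globally convergent procedure

Theorem 2 does not prevent EM from approaching a root of low order. Proposition 2 shows how to leave such a root.

**Algorithm 1.** *Input:* the data, the order $k$, and any $\theta\in\Theta_k$.

1. Iterate (2) with $Q=P_n$, and replace $\theta$ by a limit point of the iterates.
2. If $\theta$ has order $k$, return $\theta$.
3. Otherwise apply the perturbation in Proposition 2(ii), with $\tau$ chosen to increase $\ell_{P_n}$, and go to step 1.

**Theorem 3.** *Assume (C1) and let $k=k_0$. Almost surely, for all sufficiently large $n$ and every starting value, step 3 is possible whenever it is reached, and Algorithm 1 returns the maximum likelihood estimator after finitely many rounds.*

The proof is in Appendix A.5. Step 1 takes an exact limit, so this is a convergence statement and not a bound on running time.

## 3 Unequal variance case

### 3.1 Notation and problem setup

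Now let
$$
f_\vartheta(x)=\sum_{j=1}^k\pi_j\phi_{v_j}(x-\mu_j),
$$
where $\vartheta$ ranges over the open set $\Xi_k\subset\mathbb R^{3k-1}$ of parameters with positive weights and variances. The true density $p$ belongs to this model. Write $\ell(\vartheta)=\int p\log f_\vartheta$, and let $\mathrm{KL}(p,f)=\int p\log(p/f)$.

We call a compact set $K\subset\Xi_k$ a *trap* for $p$ if every $\vartheta\in K$ has $k$ distinct components and satisfies $f_\vartheta\ne p$, and
$$
\max_K\ell>\max_{\partial K}\ell . \tag{5}
$$
By the uniform strong law, (5) holds for the sample log-likelihood almost surely for all large $n$. A trap therefore contains an inconsistent sequence of local maximizers of full order. By continuity, $K$ remains a trap under small changes of the true parameter.

These maxima differ from the familiar ones in which a component shrinks onto a few observations (Day, 1969). Their weights and variances stay bounded away from zero.

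### 3.2 Overlapping components

**Theorem 4.** *Let $k=2$. For Lebesgue-almost every $\vartheta\in\Xi_2$, the two-component density $p=f_\vartheta*\phi_\tau$ has a trap for all sufficiently large $\tau$. The same holds for every $\vartheta$ with $v_1=v_2$, $\mu_1\ne\mu_2$ and $\pi_1\ne1/2$.*

The proof is in Appendix A.6. In the second case, Theorem 2 applies to the same data. Thus the inconsistent root is created by freeing the variances. The variance ratio on the trap tends to one as $\tau\to\infty$, so a fixed ratio constraint (Hathaway, 1985) does not remove it.

Pearson (1894) already found two solutions of his moment equations. Hardt and Price (2015) use a pair of mixtures with five equal moments to prove an estimation lower bound, and we use their parametrization. The relation between likelihood and moment matching at high noise is developed by Fan et al. (2023) and Katsevich and Bandeira (2023). Theorem 4 combines this relation with a proof that the second solution exists generically.

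### 3.3 Size of the loss

The maxima constructed for Theorem 4 have Kullback–Leibler loss $O(\tau^{-6})$. The next result shows that the loss can also be arbitrarily large.

**Theorem 5.** *Let $k=2$ and $z=(5-\sqrt{10})^{1/2}$. For every sufficiently small $\lambda>0$, there is a compact set $K\subset\Xi_2$ that is a trap for*
$$
p_u=(1-\lambda)\phi+\lambda\phi_u(\cdot-z)
$$
*for all sufficiently small $u>0$. Moreover, $\min_{\vartheta\in K}\mathrm{KL}(p_u,f_\vartheta)\to\infty$ as $u\to0$.*

**Corollary 1.** *For every $k\ge2$ and $A>0$, there is a nonempty open set of true parameters in $\Xi_k$, each having a trap on which $\mathrm{KL}(p,f_\vartheta)>A$.*

The proofs are in Appendices A.7 and A.8. Jin et al. (2016) obtain arbitrarily bad maxima with three components and fixed weights. Here two components suffice, and every parameter is estimated.

## 4 Concluding remarks

For univariate normal mixtures, the large-sample multiple root problem depends on whether the variances are tied. With a common unknown variance, every inconsistent root eventually has too few distinct components, a defect that is visible in the fit and can be repaired. With separate variances, inconsistent local maximizers of full order persist already for two components.

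Theorem 2 is asymptotic, and we do not estimate the sample size at which uniqueness begins. The known-variance example of Balanov and Bendory (2026) suggests that it can be very large. The zero counts are specific to one dimension. It also remains to describe exactly which two-component mixtures have a trap.

## A Proofs

### A.1 Proof of Proposition 1

We use the following form of Laguerre's classical rule of signs.

**Lemma A.1.** *Let $\nu$ be a signed measure with $\int e^{tx}\phi_v(x)\,|\nu|(dx)<\infty$ for all real $t$. Suppose that $R$ is a real polynomial with only real zeros, and that $R\nu$ is a nonzero nonnegative measure. Then $N(\phi_v*\nu)\le\deg R$.*

*Proof.* Put $f(t)=\int e^{tx}\phi_v(x)\,\nu(dx)$, so that $(\phi_v*\nu)(vt)=e^{-vt^2/2}f(t)$. Rolle's theorem applied to $e^{-ct}f(t)$ shows that the operator $d/dt-c$ lowers the number of zeros by at most one. The function
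$$
R(d/dt)f(t)=\int e^{tx}\phi_v(x)R(x)\,\nu(dx)
$$
is strictly positive. Hence $N(f)\le\deg R$. ∎

Write $q=q_\theta$, and let $\mu_j^0$ be the atoms of $G_0$. We first bound $N(p-q)$.

If $v>v_0$, then $p-q=\phi_{v_0}*\nu$ with $\nu=G_0-\phi_{v-v_0}*G$. Lemma A.1 with $R(x)=-\prod_{j\le k_0}(x-\mu_j^0)^2$ gives $N(p-q)\le2k_0$.

If $v\le v_0$, then $p-q=\phi_v*\nu$ with $\nu=\phi_{v_0-v}*G_0-G$, where $\phi_0$ means $\delta_0$. Take $R(x)=\prod_{j\le m}(x-\mu_j)^2$. The measure $R\nu$ is nonnegative. It is nonzero unless $v=v_0$ and $G_0$ is supported on the atoms of $G$. In that case $\nu\{\mu_i\}\ne0$ for some $i$, and we use $R(x)=\pm\prod_{j\ne i}(x-\mu_j)$ instead. In both cases $N(p-q)\le2m$.

Finally, $D_P=\phi_v*\{(p-q)/q\}$. The integrability condition of Lemma A.1 holds because $\phi_v(x)/q(x)\le Ce^{C|x|}$. Let $R$ have exactly the real zeros of $p-q$, with their multiplicities, and choose its sign so that $R(p-q)\ge0$. The lemma gives $N(D_P)\le N(p-q)$. ∎

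### A.2 Proof of Proposition 2

Write $D=D_Q$.

(i) By (1), each $\mu_j$ is a zero of multiplicity at least two. If some $D''(\mu_j)$ vanishes, that zero has multiplicity at least three. Otherwise the last equation in (1) shows that $D''(\mu_j)$ and $D''(\mu_{j+1})$ have opposite signs for some $j$. Then $D$ has opposite signs just to the right of $\mu_j$ and just to the left of $\mu_{j+1}$, so it has another zero between them.

(ii) The parameter (3) has order at most $m+1\le k$. Along it, the right derivative of $\ell_Q$ at $\tau=0$ is $D(t)$. This settles the case in which $D$ takes a positive value.

Suppose that $D\le0$. Since $Z_Q(\theta)\le2k$, we have $D\not\equiv0$ and $\sum_jr_j\le k$. Hence (4) lies in $\Theta_k$. Also $D^{(2r_j)}(\mu_j)<0$ for every $j$.

Let $\zeta\sim N(0,1)$. The polynomial $H_r^2$ is monic of degree $2r$, with $EH_r(U_r)^2=0$ and $EH_r(\zeta)^2=r!$. Therefore $EU_r^{2r}-E\zeta^{2r}=-r!$.

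Put $h=\tau^{1/2}$. We have $E\phi_{v-h^2}(y-h\zeta)=\phi_v(y)$. Expanding $\phi_{v-h^2}$ about $y$ and comparing the moments of $U_r$ and $\zeta$ gives
$$
E\phi_{v-h^2}(y-hU_r)-\phi_v(y)=-\frac{r!}{(2r)!}h^{2r}\phi_v^{(2r)}(y)+O(h^{2r+1}).
$$
Let $q_h$ be the density of (4), and now let $r=\min_jr_j$. Then
$$
\log q_h(x)-\log q_0(x)=-\frac{r!}{(2r)!}h^{2r}\sum_{j:r_j=r}\pi_j\frac{\phi_v^{(2r)}(x-\mu_j)}{q_0(x)}+O(h^{2r+1}).
$$
The density $q_h(x)$ is a finite sum of exponentials, and every $h$-derivative of their exponents is $O(1+x^2)$ for small $h$. Thus every $h$-derivative of $\log q_h(x)$ is bounded by a polynomial in $x$, and the remainder can be integrated against $Q$. The change in $\ell_Q$ is
$$
-\frac{r!}{(2r)!}h^{2r}\sum_{j:r_j=r}\pi_jD^{(2r)}(\mu_j)+O(h^{2r+1}),
$$
which is positive for small $h>0$.

Both perturbations converge to $\theta$ in $\rho$ as $\tau\to0$. The final assertion follows from (i) when $m=k$, and from (ii) when $m<k$. ∎

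### A.3 Proof of Theorem 1

Let $\theta\ne\theta_0$ be a $P$-root of order $m$. Proposition 2(i) gives $N(D_P)\ge2m+1$. By Proposition 1, this rules out $v\le v_0$. Hence $v>v_0$ and $2m+1\le N(D_P)\le2k_0$, so $m<k_0$. If $\theta$ were a local maximizer over $\Theta_k$ with $k\ge k_0$, Proposition 2 would give $N(D_P)\ge2k+1>2k_0$. Finally, $\theta_0$ is a global maximizer by Jensen's inequality. ∎

### A.4 Proof of Theorem 2

Almost surely, $P_n$ converges weakly to $P$, the observations are distinct, and $\sup_nP_ne^{aX^2}<\infty$ for every $a<1/(2v_0)$. We work on this event. By uniform integrability, the following holds along any subsequence:

$(*)$ If continuous functions $f_n$ converge locally uniformly to $f$, and $|f_n(x)|\le Ce^{ax^2}$ for some $a<1/(2v_0)$, then $P_nf_n\to Pf$.

Let $\mathcal S_n$ be the set of $P_n$-roots in $\Theta_k$ with $Z_{P_n}(\theta)\ge2k_0+1$. By Proposition 2, $\mathcal R_n\subset\mathcal S_n$. We prove that
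$$
\sup_{\theta\in\mathcal S_n}\rho(\theta,\theta_0)\to0. \tag{6}
$$
Take $\theta_n=(G_n,v_n)\in\mathcal S_n$ along a subsequence. It suffices to find a further subsequence that converges to $\theta_0$. We may assume that the order is constant, that $\pi_{jn}\to\pi_j\in[0,1]$, and that $\mu_{jn}\to\mu_j\in[-\infty,\infty]$.

**Step 1: a limit exists.** Whenever the weight and mean equations in (1) hold,
$$
v^2\sum_j\pi_jD_Q''(\mu_j)=Q\sum_j\omega_j(X-\mu_j)^2-v=QX^2-\int t^2\,dG-v. \tag{7}
$$
Thus $v_n+\int t^2dG_n=P_nX^2$, and $v_n$ is bounded above. By (2) and $(*)$,
$$
v_n\ge P_n\Big\{1\wedge\min_j(X-\mu_{jn})^2\Big\}\to P\Big\{1\wedge\min_j(X-\mu_j)^2\Big\}>0 .
$$
We may therefore assume that $v_n\to v\in(0,\infty)$.

Jensen's inequality in (2) gives $\int t^4dG_n\le P_nX^4=O(1)$. Hence $\mu_j$ is finite whenever $\pi_j>0$, and $G_n$ converges to $G=\sum_{\pi_j>0}\pi_j\delta_{\mu_j}$ together with its second moment. So $\theta_n\to\theta=(G,v)$ in $\rho$, and
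$$
v+\int t^2\,dG=PX^2. \tag{8}
$$

**Step 2: the limit is a population root.** Write $D_n=D_{P_n}(\cdot\,;\theta_n)$ and $D=D_P(\cdot\,;\theta)$. Fix $i$ with $\pi_i>0$. We have
$$
q_{\theta_n}(x)\ge\pi_{in}\phi_{v_n}(x-\mu_{in}). \tag{9}
$$
For $t$ in a compact subset of $\mathbb C$, this gives $|\phi_{v_n}(x-t)|/q_{\theta_n}(x)\le Ce^{C|x|}$. Also $q_{\theta_n}\to q_\theta$ locally uniformly. By $(*)$, $D_n(t_n)\to D(t)$ whenever $t_n\to t$ in $\mathbb C$.

Thus $D_n\to D$ locally uniformly on $\mathbb C$, and the derivatives converge as well. It follows that $D=D'=0$ at the atoms of $G$. By (7) and (8), $\theta$ is a $P$-root.

**Step 3: the atoms stay bounded if the limit is incorrect.** Suppose that $\theta\ne\theta_0$. Theorem 1 gives $v>v_0$. Choose $a$ with $1/(2v)<a<1/(2v_0)$. By (9), for large $n$,
$$
\sup_{t\in\mathbb R}\frac{\phi_{v_n}(x-t)}{q_{\theta_n}(x)}\le\frac1{\pi_{in}}\exp\left\{\frac{(x-\mu_{in})^2}{2v_n}\right\}\le Ce^{ax^2}.
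$$
If $t_n$ is real and $|t_n|\to\infty$, then $(*)$ gives $D_n(t_n)\to-1$. Since $D_n(\mu_{jn})=0$, all the atoms $\mu_{jn}$ lie in a fixed compact interval $I$. This includes atoms whose weights tend to zero.

**Step 4: counting zeros.** Each $D_n$ now has at least $2k_0+1$ zeros in $I$. By Proposition 1, $D$ has at most $2k_0$. Surround the zeros of $D$ in $I$ by disjoint closed complex discs containing no other zeros of $D$. By Hurwitz's theorem, for large $n$ the function $D_n$ has at most $2k_0$ zeros in these discs. By uniform convergence it has none on the rest of $I$. This contradiction proves (6), and hence part (i).

**Step 5: existence and uniqueness.** Let $k=k_0<n$, and let $g_n>0$ be the smallest gap between observations. For any $k$ means, some observation is at distance at least $g_n/2$ from all of them. One step of (2) therefore maps $\Theta_k$ into the compact set on which
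$$
\min_iX_i\le\mu_j\le\max_iX_i,\qquad \frac{g_n^2}{4n}\le v\le\Big(\max_iX_i-\min_iX_i\Big)^2. \tag{10}
$$
An EM step does not decrease the likelihood, so a global maximizer exists. It belongs to $\mathcal R_n$.

By part (i), every element of $\mathcal R_n$ has order exactly $k_0$ for large $n$. Moreover, its ordered weights, means and variance converge uniformly to the true values.

In these $2k_0$ coordinates, the Fisher information $I_0$ at $\theta_0$ is positive definite. Indeed, the functions $\phi_{v_0}^{(r)}(\cdot-\mu_j^0)$, for $r=0,1,2$ and $j\le k_0$, are linearly independent, as their Fourier transforms show. The second derivatives of $\log q_\theta$ have a polynomial envelope near $\theta_0$. By $(*)$, the Hessian of $\ell_{P_n}$ converges to $-I_0$ along every parameter sequence tending to $\theta_0$.

Suppose that $\mathcal R_n$ contained two points for infinitely many $n$. By Rolle's theorem, the second derivative of $\ell_{P_n}$ along the segment joining them would vanish somewhere on that segment. This contradicts the convergence of the Hessian. Hence $\mathcal R_n$ is eventually a single point, which proves part (ii). ∎

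### A.5 Proof of Theorem 3

Take $n$ so large that Theorem 2(ii) holds and, by (6), every element of $\mathcal S_n$ has order $k_0$.

The EM iterates lie in the compact set (10) after one step. The update (2) extends continuously to zero weights, because $\pi_j$ cancels in the formula for $\mu_j^+$. Since the likelihood is monotone along the iterates, a further EM step from any limit point leaves it unchanged. The maximization step has a unique solution for the weights, the variance and the means of positive weight. These are therefore fixed, and the limit point is a root.

If this root has order less than $k_0$, it is not in $\mathcal S_n$. Hence $Z_{P_n}\le2k_0$, and step 3 is possible by Proposition 2(ii). Successive rounds thus produce roots with strictly increasing likelihood.

Write the weights as $\pi_j=y_j^2/\|y\|^2$ with $y\in\mathbb R^{k_0}\setminus\{0\}$. Then $\ell_{P_n}$ is real-analytic in $(y,\mu,v)$. Every root, padded with components having $y_j=0$ and $\mu_j=X_1$, is a critical point in the compact set given by (10) and $\|y\|=1$. A real-analytic function takes only finitely many values on the critical points in a compact subset of its domain (Souček and Souček, 1972). The algorithm therefore stops. By Theorem 2(ii), it stops at the maximum likelihood estimator. ∎

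### A.6 Proof of Theorem 4

**Step 1: parametrization.** For $\alpha>0$ and $\beta\in\mathbb R$, let $W$ be the mean-zero two-point variable satisfying $W^2=\beta W+\alpha$. For $\eta=(a,b,\alpha,\beta,\gamma)$, put
$$
f_{\epsilon,\eta}(x)=E\,\phi_{1+\epsilon^2(b-\alpha+\gamma W)}\{x-\epsilon(a+W)\}.
$$
For fixed $\epsilon>0$, on the set where the variances are positive, $\eta$ is a smooth coordinate system for the two-component mixtures with $\mu_1<\mu_2$. The cumulant generating function of $f_{\epsilon,\eta}$ is $t^2/2+\mathcal K_\eta(\epsilon t)$, where
$$
\mathcal K_\eta(t)=at+\frac{b-\alpha}2t^2+\log Ee^{W(t+\gamma t^2/2)} .
$$
Define $\kappa_r(\eta)$ and $M_r(\eta)$ by $\mathcal K_\eta(t)=\sum_r\kappa_rt^r/r!$ and $e^{\mathcal K_\eta(t)}=\sum_rM_rt^r/r!$. The vectors $(\kappa_1,\dots,\kappa_r)$ and $(M_1,\dots,M_r)$ are polynomial functions of each other. The generating function of the Hermite polynomials gives
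$$
\int H_rf_{\epsilon,\eta}=\epsilon^rM_r(\eta). \tag{11}
$$

The cumulants of $W$ are
$$
c_2=\alpha,\quad c_3=\alpha\beta,\quad c_4=\alpha(\beta^2-2\alpha),\quad c_5=\alpha\beta(\beta^2-8\alpha),\quad c_6=\alpha(\beta^4-22\alpha\beta^2+16\alpha^2).
$$
We have $\kappa_1=a$ and $\kappa_2=b$. With $s=\beta+3\gamma$,
$$
\begin{aligned}
\kappa_3&=c_3+3\gamma c_2=\alpha s,\\
\kappa_4&=c_4+6\gamma c_3+3\gamma^2c_2=\alpha(s^2-6\gamma^2-2\alpha),\\
\kappa_5&=c_5+10\gamma c_4+15\gamma^2c_3=\alpha(s^3+s^2\gamma-18s\gamma^2+18\gamma^3-8\alpha s+4\alpha\gamma),\\
\kappa_6&=c_6+15\gamma c_5+45\gamma^2c_4+15\gamma^3c_3 .
\end{aligned}\tag{12}
$$
In particular,
$$
\det\frac{\partial(\kappa_3,\kappa_4)}{\partial(\alpha,s)}=\alpha(s^2+6\gamma^2+4\alpha)>0. \tag{13}
$$

Let $g=f_{\epsilon,\eta}/\phi-1$. For each fixed $L$, uniformly for $\eta$ in a compact set and small $\epsilon$,
$$
\Big|g(x)-\sum_{r=1}^L\frac{\epsilon^rM_r}{r!}H_r(x)\Big|\le C\epsilon^{L+1}e^{x^2/16},\qquad 1+g(x)\ge C^{-1}e^{-x^2/16}. \tag{14}
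$$
To see this, note that the log-ratio of each component density to $\phi$ is a quadratic in $x$ whose coefficients are smooth in $\epsilon$ and vanish at $\epsilon=0$. Taylor's theorem in $\epsilon$ gives the remainder bound, with coefficients that are polynomials in $x$. These coefficients are identified by (11).

**Step 2: a second solution of the moment equations.** Fix $\eta_0$, and put $c=\kappa_3(\eta_0)$ and $d=\kappa_4(\eta_0)$. Suppose that $c\ne0$. Matching the first four cumulants fixes $a$ and $b$, and requires
$$
s=\frac c\alpha,\qquad \frac{c^2}\alpha-6\alpha\gamma^2-2\alpha^2=d .
$$
The left side of the last equation has negative derivative in $\alpha$ and decreases from $+\infty$ to $-\infty$. It therefore has a unique solution $\alpha(\gamma)>0$, which is even and analytic in $\gamma$.

Let $F(\gamma)$ be the value of $\kappa_5$ on this curve. As $|\gamma|\to\infty$, we have $\alpha\to0$ and $6\alpha^2\gamma^2\to c^2$. By (12), the limits of $\alpha^2F/c^3$ at the two ends are $-2\pm4/\sqrt6$. Both are negative, so $cF(\gamma)\to-\infty$ as $|\gamma|\to\infty$.

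Since $F$ is analytic, the equation $F(\gamma)=F(\gamma_0)$ has finitely many solutions. If $F'(\gamma_0)\ne0$, the intermediate value theorem gives a solution $\gamma_1\ne\gamma_0$. The corresponding $\eta_1\ne\eta_0$ is an isolated solution of
$$
M_r(\eta)=M_r(\eta_0),\qquad r=1,\dots,5. \tag{15}
$$

If $\gamma_0=0$ and $\beta_0\ne0$, then $c\ne0$ and $\alpha'(0)=0$. Hence $F'(0)=\alpha_0(\beta_0^2+4\alpha_0)>0$. In general, the product of $F'(\gamma_0)$ and (13) is the Jacobian determinant of $(\kappa_3,\kappa_4,\kappa_5)$ with respect to $(\alpha,s,\gamma)$. This is a polynomial, and we have just seen that it is not identically zero. Thus $cF'(\gamma_0)\ne0$ for almost every $\eta_0$.

**Step 3: the trap.** Let $p=f_{\epsilon,\eta_0}$. Choose a closed ball $B\subset\{\alpha>0\}$ centred at $\eta_1$ that contains no other solution of (15). By (14) with $L=5$,
$$
\mathrm{KL}(p,f_{\epsilon,\eta_1})\le\int\frac{(p-f_{\epsilon,\eta_1})^2}{f_{\epsilon,\eta_1}}\le C\epsilon^{12}.
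$$
By compactness, there is $c'>0$ such that each $\eta\in\partial B$ has $|M_r(\eta)-M_r(\eta_0)|\ge c'$ for some $r\le5$. For $f=f_{\epsilon,\eta}$, (11) and the Cauchy–Schwarz inequality give
$$
c'^2\epsilon^{10}\le\Big\{\int H_r(p-f)\Big\}^2\le2\int H_r^2(p+f)\int(\sqrt p-\sqrt f)^2\le C\,\mathrm{KL}(p,f).
$$
So (5) holds on the image of $B$ for all small $\epsilon$. Since $\eta_0\notin B$, identifiability of finite normal mixtures (Teicher, 1963) shows that this image is a trap.

Finally, take $\vartheta$ with $\mu_1<\mu_2$, relabelling if necessary. Let $a$ and $b$ be the mean and variance of $f_\vartheta$, let $W$ take the values $\mu_j-a$, and let $\gamma=(v_2-v_1)/(\mu_2-\mu_1)$. The map $\vartheta\mapsto\eta_0$ is a diffeomorphism onto an open set. If $X$ has density $f_\vartheta*\phi_\tau$ and $\epsilon=\tau^{-1/2}$, then $\epsilon X$ has density $f_{\epsilon,\eta_0}$. Traps are preserved by rescaling. The conditions $v_1=v_2$ and $\pi_1\ne1/2$ are exactly $\gamma_0=0$ and $\beta_0\ne0$. ∎

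### A.7 Proof of Theorem 5

We keep the notation of Appendix A.6 and put $\lambda=\epsilon^4$. The choice of $z$ gives
$$
H_5(z)=0,\qquad H_4(z)=8-4\sqrt{10}<0 .
$$
We first replace the narrow component by a point mass and study
$$
L_\epsilon(\eta)=(1-\epsilon^4)\int\phi\log(1+g)+\epsilon^4\log\{1+g(z)\}.
$$

**Step 1: a limiting problem.** Let $\alpha_*=\{-H_4(z)/2\}^{1/2}$ and $\eta_*=(0,0,\alpha_*,0,0)$. Define
$$
\mathcal C=\{\eta:M_1=M_2=M_3=0,\ M_4=H_4(z)\},\qquad \Psi=-\frac{M_5^2}{240}+\frac{H_6(z)M_6}{720}.
$$
By (12), $\mathcal C$ is the curve $a=b=s=0$, $\alpha^2+3\alpha\gamma^2=\alpha_*^2$, which passes through $\eta_*$. On this curve,
$$
M_5=\kappa_5=\alpha\gamma(4\alpha+18\gamma^2)
$$
and
$$
M_6=\kappa_6=16\alpha^3+72\alpha^2\gamma^2+36\alpha\gamma^4 .
$$
Since $\alpha=\alpha_*-3\gamma^2/2+O(\gamma^4)$, we obtain $M_6=16\alpha_*^3+O(\gamma^4)$ and
$$
\Psi=\Psi(\eta_*)-\frac{\alpha_*^4}{15}\gamma^2+O(\gamma^4).
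$$
Choose a closed ball $B\subset\{\alpha>0\}$ centred at $\eta_*$, so small that $M_4$ does not vanish on $B$ and $\Psi<\Psi(\eta_*)$ on $(\mathcal C\cap B)\setminus\{\eta_*\}$.

**Step 2: expansion on $B$.** Put
$$
g_6=\sum_{r=1}^6\frac{\epsilon^rM_r}{r!}H_r,\qquad \Delta^2=\sum_{r=1}^6\frac{\epsilon^{2r}M_r^2}{r!},\qquad S^2=\sum_{r=1}^4\frac{\{\epsilon^rM_r-\epsilon^4H_r(z)\}^2}{r!}.
$$
Uniformly on $B$, we have $C^{-1}\epsilon^4\le\Delta\le S+C\epsilon^4$ and $S=O(\epsilon)$. By (14), $|g|\le C\Delta e^{x^2/16}$, and so
$$
\Big|\log(1+g)-g+\frac{g^2}2\Big|\le\frac{|g|^3}{\min(1,1+g)}\le C\Delta^3e^{x^2/4}.
$$
By (11), $g-g_6$ is orthogonal to $g_6$ under $\phi$. Hence $\int\phi g^2=\Delta^2+O(\epsilon^{14})$. Also $\int\phi g=0$ and $\log\{1+g(z)\}=g_6(z)+O(\Delta^2+\epsilon^7)$. It follows that
$$
L_\epsilon=-\frac{\Delta^2}2+\epsilon^4g_6(z)+O(\Delta^3+\epsilon^{11}).
$$
Completing the square in the first four terms and using $H_5(z)=0$, we obtain
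$$
L_\epsilon(\eta)=\frac{\epsilon^8}2\sum_{r=1}^4\frac{H_r(z)^2}{r!}-\frac{S^2}2\{1+O(\epsilon)\}+\epsilon^{10}\Psi(\eta)+O(\epsilon^{11}) \tag{16}
$$
uniformly on $B$.

**Step 3: the barrier.** By (13), $(M_1,\dots,M_4,\gamma)$ are local coordinates at $\eta_*$. Hence there are points $\eta_\epsilon\to\eta_*$ with $M_r(\eta_\epsilon)=\epsilon^{4-r}H_r(z)$ for $r\le4$. At these points $S=0$.

Suppose that $L_\epsilon(\eta_\epsilon')\ge L_\epsilon(\eta_\epsilon)$ for points $\eta'_\epsilon\in\partial B$ along a sequence $\epsilon\to0$. By (16), $S(\eta'_\epsilon)=O(\epsilon^5)$ and $\liminf\Psi(\eta'_\epsilon)\ge\Psi(\eta_*)$. Every limit point of $\eta'_\epsilon$ then lies in $\mathcal C\cap\partial B$ and has $\Psi\ge\Psi(\eta_*)$. This contradicts the choice of $B$. Thus $\max_BL_\epsilon>\max_{\partial B}L_\epsilon$ for all small $\epsilon$.

**Step 4: positive variance.** Fix such an $\epsilon$, and let $K$ be the image of $B$ in $\Xi_2$. As $u\to0$, the function $\int p_u\log f_{\epsilon,\eta}$ converges uniformly on $B$ to $L_\epsilon(\eta)$ plus a constant. So (5) holds for small $u$, and $\ell$ stays bounded on $K$. On the other hand,
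$$
\int p_u\log p_u\ge(1-\lambda)\int\phi\log\{(1-\lambda)\phi\}+\lambda\int\phi_u\log(\lambda\phi_u)\to\infty .
$$
Hence $\min_K\mathrm{KL}(p_u,f_\vartheta)\to\infty$. In particular, no point of $K$ represents $p_u$ when $u$ is small, so $K$ is a trap. ∎

### A.8 Proof of Corollary 1

By Theorem 5, there is a two-component density $\tilde p$ with a trap $\tilde K$ on which the Kullback–Leibler loss exceeds $2A$. This gives an example for $k=2$.

For $k>2$, put $\lambda_2^0=1/2$ and $\lambda_j^0=1/(2k-4)$ for $3\le j\le k$. Consider the true and fitted densities
$$
p=\lambda_2^0\tilde p+\sum_{j=3}^k\lambda_j^0\phi(\cdot-jT),\qquad f=\lambda_2f_\vartheta+\sum_{j=3}^k\lambda_j\phi_{v_j}(\cdot-jT-u_j).
$$
Restrict $\vartheta$ to $\tilde K$, the weights $(\lambda_j)$ to a small closed ball about $(\lambda_j^0)$ in the simplex, and each $(u_j,v_j)$ to a small closed ball about $(0,1)$. Let $K$ be the product of these sets.

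Under each true group, the logarithm of the ratio of $f$ to the corresponding fitted term is nonnegative. It is bounded by a fixed quadratic in the distance from that group's centre, and it tends to zero at each fixed distance as $T\to\infty$. Both statements are uniform on $K$. Dominated convergence gives, uniformly on $K$,
$$
\int p\log f\to\frac12\int\tilde p\log f_\vartheta+\sum_{j=2}^k\lambda_j^0\log\lambda_j+\sum_{j=3}^k\lambda_j^0\int\phi\log\phi_{v_j}(\cdot-u_j).
$$
The limit is a sum of functions of the separate factors of $K$, each of which satisfies (5) on its own factor. Hence (5) holds on $K$ for large $T$.

The same limit calculation at the true parameter shows that
$$
\min_K\mathrm{KL}(p,f)\to\frac12\min_{\tilde K}\mathrm{KL}(\tilde p,f_\vartheta)>A .
$$
Thus $K$ is a trap with the required loss for large $T$. For every $k\ge2$, these strict inequalities persist on a neighbourhood of the true parameter. ∎
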